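# Brownian motion reflected in an orthant: rationality or differential transcendence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Brownian motion with negative drift and arbitrary covariance, orthogonally reflected in an orthant of any dimension. We determine exactly when the Laplace transform of its stationary distribution is rational, algebraic, D-finite or differentially algebraic. In the quadrant, Tutte's invariants show that it always satisfies a differential equation. For an irreducible model in dimension three or more, we prove that there are only two possibilities. Either the model comes from a Weyl chamber and the transform is rational, or the transform is differentially transcendental. This holds for every drift, and also when the group of the model is finite.

## 1. Introduction and main results

### 1.1. Reflected Brownian motion in the orthant

This paper deals with the process in $\mathbb R_+^d$ defined by
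$$Z(t)=Z_0+W(t)+\mu t+L(t),\qquad t\geq0.$$
Here $W$ is a Brownian motion with non-singular covariance $\Sigma=(\sigma_{ij})$, and all coordinates of $\mu$ are negative. Each $L^i$ is continuous, non-decreasing, and grows only when $Z^i=0$. The process has a unique stationary distribution. By time reversal, it is the joint law of the suprema $\sup_{t\ge0}(W^i(t)+\mu_it)$.

In dimension two, Franceschi and Raschel [13] computed the Laplace transform of this law with the invariant method of [2]. They later treated oblique reflections [14]. Bousquet-Mélou, Elvey Price, Franceschi, Hardouin and Raschel [6] then classified the planar models according to the algebraic and differential nature of the transform, extending the sum-of-exponentials criterion of Dieker and Moriarty [9]. See [12] for a recent survey.

In higher dimension the classical formulas concern special parameters, notably product forms [15] and Weyl chambers [3]. The boundary value problems and difference equations of the planar theory have no known counterpart there. It is therefore natural to ask whether formulas like that of [13] exist at all. We answer this question for orthogonal reflections.

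### 1.2. Laplace transform of the stationary distribution

Let $\varphi(\theta)=\mathbb E[e^{\langle\theta,Z\rangle}]$ under the stationary distribution. The marginals are exponential, so $\varphi$ is analytic near $0$. We locate it in the hierarchy
$$\text{rational}\subset\text{algebraic}\subset\text{D-finite}\subset\text{D-algebraic}.$$
A function is *D-finite* (resp. *D-algebraic*) if it satisfies, in each variable, a non-trivial linear (resp. polynomial) differential equation with polynomial coefficients. Equivalently, a function is D-algebraic when its partial derivatives generate a field of finite transcendence degree. Otherwise it is *differentially transcendental*.

Define the angles
$$\beta_{ij}=\arccos\Big(-\frac{\sigma_{ij}}{\sqrt{\sigma_{ii}\sigma_{jj}}}\Big),\qquad i\neq j.$$
The *blocks* of $\Sigma$ are the connected components of the graph joining $i$ and $j$ when $\sigma_{ij}\ne0$. We call $\Sigma$ *irreducible* if there is one block. A block is of *Coxeter type* if $\pi/\beta_{ij}$ is an integer for all $i\neq j$ in it.

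### 1.3. Main result

**Theorem 1.** *For every dimension, every non-singular covariance and every negative drift:*

1. *$\varphi$ is rational if and only if every block is of Coxeter type.*
2. *$\varphi$ is algebraic if and only if it is D-finite, if and only if every block is of Coxeter type or has size two and angle in $\pi\mathbb Q$.*
3. *$\varphi$ is D-algebraic if and only if every block is of Coxeter type or has size two.*

*In particular, if $d\geq3$ and $\Sigma$ is irreducible, then $\varphi$ is either rational or differentially transcendental.*

Some remarks are in order.

- The new content is the differential transcendence. It shows that the formula of [13], the reflection principle and their products exhaust the D-algebraic cases. In particular, no other model is solved by a finite composition of algebraic, elementary, elliptic or hypergeometric functions of one variable.
- To our knowledge, the available proofs of differential transcendence for processes in cones concern planar models, or octant models that reduce to planar ones [6, 10].
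- In the quadrant, $\varphi$ is algebraic exactly when the group of the model is finite [13]. This fails for every $d\geq3$. If all correlations equal $1/2$, the group is $\mathfrak S_{d+1}$, but the angles are $2\pi/3$ and $\varphi$ is not even D-algebraic. For the role of the group in discrete models, see [4, 5, 11].
- The proof expands $\varphi$ at infinity. The coefficients are periods of eigenfunctions of a spherical triangle, analogous to the period functions of Lewis and Zagier [17]. For an infinite group, the first period has too many independent branch points (Section 4). For a finite group, the periods together generate too large a field (Section 5).
- Oblique reflections are not treated here.

## 2. Analytic preliminaries and reduction to dimension three

We first write a kernel equation (Section 2.1) and deduce two necessary conditions for D-algebraicity (Section 2.2). Theorem 1 is then proved in Section 2.3, using two propositions whose proofs are postponed.

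### 2.1. A kernel functional equation

Rescale so that $\sigma_{ii}=1$. Choose vectors $n_i\in\mathbb R^d$ with $\langle n_i,n_j\rangle=\sigma_{ij}$, and put $x_i=\langle n_i,y\rangle$. The cone $\Omega=\{y: x_i>0\text{ for all }i\}$ has dihedral angles $\beta_{ij}$. The *group of the model* $G$ is generated by the reflections in its faces.

Define $a\in\Omega$ by $\langle n_i,a\rangle=-\mu_i$. By Brownian scaling we may assume $|a|=1$. The stationary distribution function $F(x)$ is the probability that a standard Brownian motion with drift $a$, started at $y$, never leaves $\Omega$. Hence $h(y)=e^{\langle a,y\rangle}F(x)$ satisfies $\Delta h=h$ and vanishes on $\partial\Omega$. Moreover
$$\widehat h(\xi):=\int_\Omega h(y)e^{-\langle\xi,y\rangle}dy=\frac{\varphi(\theta)}{\sqrt{\det\Sigma}\,\prod_i(-\theta_i)},\qquad \xi=a-\sum_i\theta_in_i .\tag{1}$$
Scalar products are extended bilinearly to complex vectors.

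Since $\Omega$ is convex, gradient estimates for the Dirichlet problem hold up to the boundary. Green's formula gives
$$(\langle\xi,\xi\rangle-1)\,\widehat h(\xi)=\sum_i\psi_i(\xi),\qquad \psi_i(\xi)=\int_{\partial\Omega\cap\{x_i=0\}}\partial_{n_i}h\;e^{-\langle\xi,y\rangle}.\tag{2}$$
In the coordinates $\xi=\sum\xi_in_i$, the function $\psi_i$ does not depend on $\xi_i$.

### 2.2. Expansion at infinity

Let $d=3$, and let $T=\overline\Omega\cap S^2$ be the associated spherical triangle. Let $(m_j)$ be a real orthonormal basis of Dirichlet eigenfunctions of $T$, with $m_1>0$. Write the eigenvalues as $p_j(p_j+1)$, where the *degrees* satisfy $1<p_1<p_2\le\cdots$. Put
$$M_p=\sum_{j:\,p_j=p}m_j(a)\,m_j .$$
We call $p$ *visible* if $M_p\ne0$. The degree $p_1$ is always visible.

Separation of variables, as in [1], gives
$$h(r\omega)=(2\pi)^{3/2}r^{-1/2}\sum_pI_{p+1/2}(r)M_p(\omega).\tag{3}$$
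Indeed, the component of $h(r\,\cdot)$ along $m_j$ solves the radial Bessel equation and is bounded at $0$. By Laplace's method it equals $2\pi r^{-1}e^r(m_j(a)+o(1))$ at infinity.

Fix a side $\tau$ of $T$, say the one in $\{x_3=0\}$, and define
$$g_p(\xi)=\int_\tau\partial_{n_3}M_p(\omega)\,\langle\omega,\xi\rangle^{-p-1}d\omega .$$
After removing the terms $p\le P$ from (3), the remainder has $L^2(T)$-norm $O(r^P)$ as $r\to0$. Its gradient is therefore $O(r^{P-1})$, and it grows at most exponentially at infinity. Expanding the Bessel functions and applying Watson's lemma, we get constants $c_{p,n}>0$ such that
$$\psi_3(\xi/\varepsilon)\sim\sum_p\sum_{n\geq0}c_{p,n}\,\varepsilon^{p+1+2n}\,\Delta_\xi^n g_p(\xi),\qquad\varepsilon\to0^+.\tag{4}$$
This holds locally uniformly for $\Re\xi_1,\Re\xi_2>0$, so it may be differentiated.

Identify $S^2$ with the Riemann sphere by stereographic projection, and write $z^*$ for the antipode of $z$. The conic $\langle\xi,\xi\rangle=0$ is uniformized by
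$$\xi(z)=\Big(\frac{1-z^2}2,\ \frac{i(1+z^2)}2,\ -z\Big),\qquad \langle\omega,\xi(z)\rangle=\frac{(\omega-z)(1+\bar\omega z)}{1+|\omega|^2}.$$
We write $g_p(z)=g_p(\xi(z))$, for $z\notin\tau\cup\tau^*$. A rotation of the sphere acts by a Möbius substitution and multiplication by a power of a linear function. Regularity at a point is always understood in a coordinate in which that point is finite.

**Proposition 2.** *If $d=3$ and $\varphi$ is D-algebraic, then for each side of $T$:*

1. *$g_{p_1}(z)$ is D-algebraic;*
2. *all the $g_p(z)$ lie in the differential field generated over $\mathbb C(z)$ by finitely many of them.*

*Proof.* By (1) and (2), the sum $\psi_1+\psi_2+\psi_3$ satisfies a polynomial differential equation with respect to $\partial_{\xi_2}$, and one with respect to $\sum\xi_i\partial_{\xi_i}$. Divide each by its highest power of $\xi_3$ and let $\xi_3\to+\infty$. The contributions of $\psi_1$ and $\psi_2$ tend to zero, so $\psi_3$ satisfies non-trivial equations of both kinds.

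Insert (4) into the first equation and keep the dominant power of $\varepsilon$. This gives an equation for $g_{p_1}$. Since $g_{p_1}$ is homogeneous, (1) of the proposition follows.

For the second assertion we use the classical recursion for Dirichlet series solutions [18]. Write the right side of (4) as $Y=\sum_eC_e(\xi)\varepsilon^e$, and let $\delta=\varepsilon\partial_\varepsilon$. Choose an equation $Q(Y,\delta Y,\dots,\delta^NY)=0$ over $\mathbb C[\xi_1,\xi_2,\varepsilon^{\pm1}]$ of minimal degree. The partial derivatives $Q_k$ do not all vanish at $Y$. If $\varepsilon^v$ is the least power occurring in them, the polynomial
$$\Lambda(e)=\sum_k e^k\,[\varepsilon^v]Q_k(Y,\dots,\delta^NY)$$
is non-zero. For large $e$, the coefficient of $\varepsilon^{v+e}$ in the equation expresses $\Lambda(e)C_e$ as a polynomial in earlier coefficients. Thus finitely many $C_e$ generate all the others over $\mathbb C(\xi_1,\xi_2)$.

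By (4) and induction on $p$, finitely many $g_p(\xi)$ generate a differential field containing all of them. Finally, use the local coordinates $(\lambda,z)$ obtained by projecting $\lambda\xi(z)$ onto the plane of $\tau$. In these coordinates $g_p=\lambda^{-p-1}g_p(z)$, and we specialize $\lambda$ to a generic value. ∎

### 2.3. Proof of Theorem 1

From Section 3 on, and in the next two statements, we assume:

> **(H)** $d=3$, the triangle $T$ has at most one right angle, and some angle of $T$ is not of the form $\pi/n$.

**Proposition 3.** *If $G$ is infinite, conclusion (1) of Proposition 2 fails for some side.*

**Proposition 4.** *If $G$ is finite, conclusion (2) of Proposition 2 fails for some side.*

We deduce the theorem. Different blocks are independent, so $\varphi$ is the product of their transforms. Setting some of the $\theta_i$ equal to zero gives the transform of the model formed by the other coordinates. All four classes are stable under products and under such restrictions. We may thus assume that $\Sigma$ is irreducible.

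*Coxeter type.* The cone $\Omega$ is a chamber of the finite group $G$, and $h(y)=\sum_{\gamma\in G}\det(\gamma)e^{\langle\gamma a,y\rangle}$ by the reflection principle [3]. Writing $a-\gamma a=\sum_i\lambda_i(\gamma)n_i$, we obtain the rational function
$$\varphi(\theta)=\sum_{\gamma\in G}\det(\gamma)\prod_i\frac{\theta_i}{\theta_i-\lambda_i(\gamma)} .$$

*Size two.* By the kernel equation, $\varphi$ lies in a given class exactly when its two boundary transforms do. By [13, Theorem 1], each has the form $C\theta/(w(\theta)-w(0))$, where $w=\cos(\pi t/\beta)$ and $\cos t$ is an affine function of $\theta$. This function is always D-algebraic. It is algebraic if $\beta\in\pi\mathbb Q$, and rational exactly when $\pi/\beta\in\mathbb Z$. If $\beta\notin\pi\mathbb Q$, its poles along a progression $t_0+2\beta\mathbb Z$ give infinitely many singular values of $\theta$, so it is not D-finite.

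*Other cases.* Choose $i,j$ with $\pi/\beta_{ij}\notin\mathbb Z$, and a third index correlated with one of them. These three coordinates satisfy (H). By Propositions 2, 3 and 4, their transform is not D-algebraic, and hence neither is $\varphi$. ∎

## 3. Continuation on the Riemann sphere

We unfold the triangle (Section 3.1) and compute the monodromy of the periods (Section 3.2). Sections 3.3 and 3.4 describe how singularities pass from one vertex to another.

### 3.1. Unfolding

Glue the copies $\{\gamma\}\times T$, $\gamma\in G$, by identifying $(\gamma,x)$ with $(\gamma r,x)$ whenever $x$ lies on a side and $r$ is the reflection in that side. We obtain a connected surface $\mathcal S$, with a map $\Pi(\gamma,x)=\gamma x$ to $S^2$.

Off the vertices, $\Pi$ is a local isometry. At a vertex of angle $\beta=\kappa\pi/n$, in lowest terms, it has local degree $\kappa$. The degree is infinite if $\beta\notin\pi\mathbb Q$. A vertex is *singular* if this degree is not $1$. Let $B$ be the countable set of images of vertices and of their antipodes.

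A Dirichlet eigenfunction $m$ of degree $p$ extends to $\mathcal S$ by odd reflection. We regard it as a multivalued solution of
$$\Delta_{S^2}f+p(p+1)f=0.\tag{5}$$
Let $f$ be a finite linear combination of its branches. In a coordinate centered at $b\in B$,
$$f=c_0F_0+\sum_{\alpha>0}\big(c_\alpha^+\omega^\alpha+c_\alpha^-\bar\omega^\alpha\big)F_\alpha,\qquad F_\alpha={}_2F_1\Big(-p,p+1;\alpha+1;\frac{|\omega|^2}{1+|\omega|^2}\Big).\tag{6}$$
We speak of *$\omega$-terms* and *$\bar\omega$-terms*. At a vertex of angle $\beta$, with the polar angle $\vartheta$ measured from a side,
$$m=\sum_{k\geq1}c_k\,|\omega|^{k\pi/\beta}F_{k\pi/\beta}\,\sin(k\pi\vartheta/\beta).\tag{7}$$
For $m=m_1$, positivity gives $c_1\ne0$.

Continuation along a small positive loop around $b$ is denoted by $x_b$ for solutions of (5), and by $A_b$ for holomorphic functions of $z$. The operators $x_b-1$ and $N_b=A_b-1$ are the *variations* at $b$.

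### 3.2. Periods and their monodromy

Let $s\in\{p,-p-1\}$ and $q=e^{2\pi is}$. The function $k_z(\omega)=\langle\omega,\xi(z)\rangle^s$ solves (5). It has monodromy $q$ around $z$ and $q^{-1}$ around $z^*$. The Green form
$$[f,k_z]=k_z\star df-f\star dk_z$$
is closed. For $s=-p-1$ we have $g_p(z)=\pm\int_\tau[M_p,k_z]$.

For $z$ near $b$, define the holomorphic function $J_bf(z)$ as the integral of $[f,k_z]$ along the following contour:

- from $b$ to $z$, if $s=p$;
- from $b$ around $z$ and back to $b$, if $s=-p-1$.

An arc from $b$ to $c$ is *admissible* for $f$ if it is simple, disjoint from its antipodal image, and $f$ continues analytically along its interior. The next lemma gives the monodromy formulas of an Euler transform, familiar from middle convolution [8, 16].

**Lemma 5.**

1. *We have $A_bJ_bf=qJ_bx_bf$. If $c_0=0$ in (6), then for a constant $C\neq0$,*
$$J_bf(z)=C\sum_\alpha c_\alpha^+\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+s+1)}z^{\alpha+s}.\tag{8}$$
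2. *Along an admissible arc from $b$ to $c$, after normalizing $J_b$ and $J_c$ by non-zero constants,*
$$N_cJ_bf=e^{i\pi s}J_c(x_c-1)f,\qquad N_bJ_cf=e^{i\pi s}J_b(x_b-1)f .$$
3. *If $b$ is an endpoint of $\tau$, then $N_bg_p$ is a non-zero constant times $J_bM_p$.*

*Proof.* (1) Rotate $z$ and the contour together. This gives the first identity. It also shows that the terms of exponent $\alpha$ contribute multiples of $z^{s+\alpha}$ and $z^{s-\alpha}$ respectively. Both contributions are $O(|z|^{s+\alpha})$, so the second vanishes. The constant in the first is found by letting $z\to0$. Integration by parts turns the limiting integral into $-2i\int(\omega-z)^s\,d\omega^\alpha$, which is Euler's beta integral or its loop version.

(2) Take first $s=p$. Picture the arc as $[0,1]$, with the kernels of $J_b$ and $J_c$ normalized like $(z-\omega)^s$ and $(\omega-z)^s$. After $z$ has turned around $c$, shrink the contour onto $c$. It then runs from $b$ to $c$ below $z$, and returns from $c$ to $z$ on the branch $x_cf$. The two pieces give $J_bf-e^{i\pi s}J_cf$ and $e^{i\pi s}J_cx_cf$. The other formula is symmetric.

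For $s=-p-1\notin\mathbb Z$, the loop integral is $1-q$ times the finite part of the integral up to $z$, and the same argument applies. For $s=-p-1\in\mathbb Z$ it is a residue at $z$, and the formulas are immediate.

(3) When $z$ turns around $b$, it drags $\tau$ into the sum of $\tau$ and a loop from $b$ around $z$. ∎

We record two consequences of (8). For $s=p$, we have $J_bf=0$ exactly when $f$ has no $\omega$-terms. For $s=-p-1$ and real $f$, the equality $J_bf=0$ forces the expansion (6) to be finite.

### 3.3. The nearest singular vertices

Let $v$ be a singular vertex of angle $\beta$. Call a geodesic of $\mathcal S$ from $v$ to a singular vertex *minimal* if it has the least possible length, denoted by $\rho$.

**Lemma 6.**

1. *We have $\rho<\pi$. A minimal geodesic folds in $T$ onto a side at $v$, or onto the altitude from $v$ travelled back and forth. The minimal directions thus lie in $\{0,\beta,\pm\vartheta_0\}+2\beta\mathbb Z$, where $\vartheta_0$ is the direction of the altitude.*
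2. *Suppose that the altitude is minimal and that the side in direction $0$ ends at a singular vertex of angle $\beta'$. Then $2\beta'\le\vartheta_0\le\beta$, and $2\beta'=\vartheta_0$ if this side is minimal too.*

*Proof.* A billiard path from $v$ to another vertex is at least as long as the side joining them, with equality only for that side. A path returning to $v$ meets the opposite side. Its length is therefore at least twice the distance from $v$ to that side.

By (H), $v$ is not a pole of the opposite side. A nearest point of that side is either an obtuse vertex or the unique foot of a perpendicular of length less than $\pi/2$. An obtuse vertex is singular, so in the first case no returning path is minimal. This proves (1).

For (2), consider the isosceles triangle formed by $v$, the end of the side, and the mirror image of $v$. Its angle $2\beta'$ faces the doubled altitude, and its angle $\vartheta_0$ faces a copy of the side. The larger angle faces the longer side. ∎

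We shall need the expansion of $m$ at the far end of the doubled altitude in direction $\pm\vartheta_0$. Measure the polar angle $\vartheta'$ there from the incoming geodesic. By odd reflection, the expansion is (7) with the sines replaced by
$$\sin\big(k\pi(\vartheta'\mp\vartheta_0)/\beta\big).\tag{9}$$

Call a germ *$o$-elementary* if it continues analytically along every path avoiding $o$ and $o^*$. A finite sum (6) is $b$-elementary.

**Lemma 7.** *Let $v$ be singular, $b=\Pi(v)$, $\Psi=(x_b-1)m_1$ and $s=-p_1-1$.*

1. *$\Psi$ is not $b$-elementary. In particular its expansion is infinite, and $J_b\Psi\neq0$.*
2. *$J_b\Psi$ is not $o$-elementary for any $o\ne b,b^*$.*

*Proof.* (1) Otherwise $m_1(\vartheta+2\pi)-m_1(\vartheta)$ is regular on the circle of radius $\rho$. Translation by $2\pi$ then permutes the minimal directions in $\mathbb R/2\beta\mathbb Z$. It preserves the angle of the vertex reached, because the first singular exponent determines that angle. By Lemma 6(2), it cannot exchange a side and an altitude.

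This non-trivial translation therefore preserves a set of at most two points, so it is translation by $\beta$. Either both sides are minimal or the altitude is the bisector. In both cases $T$ is isosceles. Since $m_1$ is symmetric, $m_1(\vartheta+\beta)=-m_1(\vartheta)$. Hence $\Psi=-2m_1$ is singular on the circle, a contradiction.

(2) Otherwise $J_b\Psi$ is holomorphic at $b$, so its infinitely many exponents differ by integers. Then $\beta=\kappa\pi/n$ with $n\geq3$, and the exponents differ by multiples of $n$. Thus $J_b\Psi$ is an eigenfunction of the rotation of order $n$ about $b$. This rotation sends $\{o,o^*\}$ to a disjoint pair, so $J_b\Psi$ has no singularity on the sphere. It then defines a holomorphic function on $\mathbb C^2\setminus\{0\}$, homogeneous of degree $2s<0$. By Hartogs' theorem it vanishes, contradicting (1). ∎

### 3.4. Continuation along geodesics

Assume that all angles are in $\pi\mathbb Q$. Bounded subsets of $\mathcal S$ then contain finitely many vertices. A point of $S^2$ is *generic* if it lies on no great circle through two distinct non-antipodal points of $B$.

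**Lemma 8.** *For each $b\in B$, let $K_b$ be an $x_b$-stable space of linear combinations of branches of $m$ near $b$. Suppose that continuation along an admissible arc from $b$ to $c$, followed by $x_c-1$, always maps $K_b$ into $K_c$. For generic $z$, let $K(z)$ be the sum of the continuations of the $K_b$ along the shortest geodesics to $z$. Then the family $K(z)$ is stable under analytic continuation.*

*Proof.* Move $z$ along a polygonal path avoiding $B$. The geodesic continuation of $f\in K_b$ differs from its analytic continuation only when the geodesic sweeps across a singular point $c$. The difference is then the geodesic continuation of an element of $K_c$. Aligned singular points are handled one after the other.

All the terms produced in this way come from continuing $f$ along paths of bounded length. Only finitely many vertices are involved, so there are only finitely many corrections. ∎

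## 4. Singularity analysis for an infinite group

In this section we prove Proposition 3. We write $g=g_{p_1}$ and $s=-p_1-1$. A criterion for differential transcendence is given in Section 4.1. It is applied to irrational angles and equilateral triangles in Section 4.2, and to all other triangles in Section 4.3.

### 4.1. Independent branch points

**Lemma 9.** *Suppose that for every $n$ there are a branch $y$ of $g$, monodromy operators $A_1,\dots,A_n$, and linearly independent germs $f_1,\dots,f_n$ such that*
$$A_iy=y+f_i,\qquad A_jf_i=f_i\quad(j\neq i).$$
*Then $g$ is not D-algebraic.*

*Proof.* Suppose $g$ satisfies an equation of order $N$ and degree $D$, and take $n=D(N+1)$. Each $y+\sum_{i\in I}f_i$ is a branch, so it satisfies the same equation.

Split the $f_i$ into $D$ groups of size $N+1$, and pick one function in each group. Taking the $D$-fold finite difference of the equation shows that the polarization of its degree $D$ part vanishes on the $N$-jets of these functions. The jets in each group form a basis, since their Wronskian is non-zero. So the degree $D$ part vanishes, a contradiction. ∎

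### 4.2. Irrational rotations

**Lemma 10.** *Use a coordinate with poles $o,o^*$. Let $\ell$ be holomorphic on the universal cover of an annulus centered at $o$, and let $\lambda\ne0$. Assume that:*

- *$z^{-s}\ell(z)$ is invariant under rotation by an angle $t>0$ with $t\notin\pi\mathbb Q$;*
- *$\ell$ continues across one boundary circle, with only isolated singular points;*
- *for every $n$, the function $y_n=g+\sum_{j=0}^{n-1}\lambda^j\ell(e^{2\pi ij}z)$ is proportional to a branch of $g$, in a sector where $g$ is regular;*
- *at some point $c$ of that circle, the sum $f$ of the variations of $\lambda^j\ell(e^{2\pi ij}z)$ over all $j\in\mathbb Z$ is not $o$-elementary.*

*Then $g$ is not D-algebraic.*

*Proof.* The sum defining $f$ is finite, since the singular directions form finitely many classes modulo $t$. Fix a small disc in the sector, centered on the circle. It contains $e^{ikt}c$ for infinitely many $k>0$.

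If $k$ is large, and then $n$ is large, all indices $j$ contributing at $e^{ikt}c$ lie in $[0,n)$. The variation of $y_n$ there is a non-zero multiple of the corresponding rotate of $f$. This rotate has no other singularity in the disc.

These rotates span an infinite-dimensional space. Otherwise, by analyticity in the angle of rotation, the functions $(z\partial_z)^rf$ would span a finite-dimensional space. Then $f$ would be an exponential polynomial in $\log z$, hence $o$-elementary. Lemma 9 now applies. ∎

**A vertex with angle $\beta\notin\pi\mathbb Q$.** Let $o=b$ be this vertex, and let $\tau$ be a side at $b$. By Lemma 5(3),
$$A_b^ng=g+\sum_{j=0}^{n-1}\ell(e^{2\pi ij}z),\qquad\ell=C\,J_bm_1 .$$
The function $z^{-s}\ell$ has period $2\beta$. It is holomorphic up to distance $\rho$ from $b$, where its singularities lie in the minimal directions. Fix one such direction, and consider all minimal directions congruent to it modulo $2\pi$. There is at most one in each class modulo $2\beta$, and at most one of them is a side.

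If there is only one, the last hypothesis of Lemma 10 follows from Lemmas 5(2) and 7(2).

Otherwise an altitude occurs, and $\vartheta_0/\beta$ is irrational. By (9), the altitudes contribute the series of Lemma 7 with its $k$-th term multiplied by
$$\lambda_1e^{-ik\pi\vartheta_0/\beta}+\lambda_2e^{ik\pi\vartheta_0/\beta},\qquad(\lambda_1,\lambda_2)\neq(0,0).$$
This factor vanishes for at most one $k$. If a side also occurs, we may take it in direction $0$. Its far end has angle $\vartheta_0/2$ by Lemma 6(2), so it contributes different exponents. Thus $f$ has infinitely many exponents $s+k\pi/\beta$ and is not holomorphic at $c$. Lemma 10 applies again.

**An equilateral triangle with angle $\beta\in\pi\mathbb Q$.** Let $t$ be the distance between the midpoints of two sides. Spherical trigonometry gives $\cos t=\cos\beta+\frac12$. The matrix $\Sigma$ therefore has eigenvalues $1+\cos\beta$ and $2-2\cos t$.

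If $t\in\pi\mathbb Q$, every Galois conjugate of $\Sigma$ is positive definite. The matrices of $G$ in the basis $(n_i)$ then have entries in $\mathbb Z[2\cos\beta]$ with all conjugates bounded, so $G$ is finite. Hence $t\notin\pi\mathbb Q$.

Take the great circle through the two midpoints as equator. The half-turn about a midpoint sends $T$ to its mirror image and changes the sign of $m_1$. The two half-turns thus generate a strip of triangles in $\mathcal S$, on which $m_1$ has period $2t$ in longitude. The vertices of the strip lie on two opposite parallels, at longitudes $t/2+2t\mathbb Z$ and $-t/2+2t\mathbb Z$. Sides joining two vertices of the same parallel lie in the polar cap. So the strip contains the universal cover of the band between the parallels.

Let $\tau$ cross the equator, and move $z$ around the equator $n$ times. The zeros of $\langle\omega,\xi(z)\rangle$ in the covered band are at longitudes $\vartheta+\pi\mathbb Z$. The contour is dragged around $2n$ consecutive zeros. The resulting branch is
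$$q^n\Big(g+\sum_{j=0}^{n-1}q^{-j}\ell(e^{2\pi ij}z)\Big),$$
where $\ell$ is the integral around the two zeros at $\vartheta$ and $\vartheta+\pi$. The kernel is single-valued on this loop, and $z^{-s}\ell$ has period $2t$.

On the northern parallel, $\ell$ can be singular only when one of these two zeros meets a vertex, that is, for
$$\vartheta\in\tfrac t2+2t\mathbb Z\qquad\text{or}\qquad\vartheta+\pi\in-\tfrac t2+2t\mathbb Z .$$
These directions are pairwise incongruent modulo $2\pi$. At a point $c$ of the first kind, the computation of Lemma 5(2) gives a non-zero multiple of $J_c(x_c-1)m_1$ as variation. Lemmas 7(2) and 10 conclude.

### 4.3. The remaining triangles

Assume now that all angles are in $\pi\mathbb Q$ and that $T$ is not equilateral.

The group $G$ is dense in $O(3)$. Indeed, an infinite closed subgroup not containing $SO(3)$ preserves a line. Each $n_i$ would then be parallel or orthogonal to that line, which gives two right angles.

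We choose a side $\tau=vv'$ as follows. If $T$ has a non-singular vertex, call it $v$ and take $v'$ singular. Otherwise let $v'$ have the largest angle, and let $vv'$ be a shortest side. In this second case the other side at $v$ is strictly longer, and the altitude is not minimal by Lemma 6(2). The minimal directions at $v$ are then exactly $2\beta\mathbb Z$.

Let $b,b'$ be the images of $v,v'$. Let $\Phi$ be the average of the $\kappa$ branches of $m_1$ at $v$, and put $f_0=J_b\Phi$. In both cases, continuation along $\tau$ gives
$$(x_{b'}-1)\Phi=\kappa^{-1}\Psi,\qquad\text{where }\Psi=(x_{b'}-1)m_1.\tag{10}$$

**Dragging contours.** To continue a period along a path of length $L$, use a vector field of norm at most one, supported near $z$ and $z^*$, that moves these two points. Lift it to $\mathcal S$ and let it drag the contour. The contour moves by at most $L$. Hence only the finitely many vertices within distance $L$ of the contour can create singularities. In particular, every branch of $g$ is the integral of $[M_{p_1},k_z]$ along a path between $v$ and $v'$.

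Fix a generic base point $z_0$. From now on, $A_c$ denotes the loop that follows the geodesic from $z_0$ to $c$, turns around $c$, and returns. Every branch at $z_0$ is obtained by a *word* in the $A_c^{\pm1}$. To see this, travel along a loop and bring the germ back to $z_0$ along the geodesic at each moment. The result changes finitely many times, each time by some $A_c^{\pm1}$.

Let $\mathcal D$ be the set of distances from $\Pi(w)$ to $\Pi(w')$ or $\Pi(w')^*$, where $w,w'$ are vertices at distance at most $3\pi$ in $\mathcal S$. This set is finite. Put
$$\mathcal Z(c)=\{z:\operatorname{dist}(z,c)\in\mathcal D\}.$$
It is a finite union of circles, counting $c$ and $c^*$ as circles. Also $c'\in\mathcal Z(c)$ if and only if $c\in\mathcal Z(c')$.

**Lemma 11.** *Let $y$ be any branch of $g$.*

1. *Along geodesics from $z_0$, the germ $N_cy$ has no singularity outside $\mathcal Z(c)$.*
2. *The germ $f_0$ is a linear combination of the germs $A_b^ky$.*

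*Proof.* Take $z$ near $c$, and small discs around $c$ and $c^*$. Only the arcs of the contour lying above these discs contribute to $N_cy$. On each component above a disc, decompose $m_1$ into eigenfunctions of the local monodromy.

The invariant part can be integrated on the disc itself. A turn of $z$ does not change the homotopy class of an arc joining two boundary points of the punctured disc, so such arcs contribute nothing. An arc starting at the center contributes a non-zero multiple of the corresponding local period, as in Lemma 5(3).

The other parts occur only at singular vertices. A part with eigenvalue $\zeta\neq1$ contributes an eigenfunction of $A_c$ with eigenvalue $q\zeta^{\pm1}$, as one sees by rotating the resulting cycle together with $z$.

Thus $N_cy$ is a period supported near vertices above $c$ and $c^*$. Dragging its contour to $z_0$ and onward proves (1).

For $c=b$, exactly one arc starts at a center, namely the one at $v$. So the component of $N_by$ with eigenvalue $q$ is a non-zero multiple of $f_0$. This component is obtained by applying a polynomial in $A_b$, which proves (2). ∎

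**Lemma 12.** *For every finite union of circles $\mathcal Z$, there are a word $U$ and a point $c\notin\mathcal Z$ such that $N_cUf_0\ne0$.*

*Proof.* Suppose not. Enlarge $\mathcal Z$ so that it contains $b'$ and is stable under the antipodal map.

Let $(K_c)$ be the smallest family of real spaces satisfying the hypotheses of Lemma 8 with $\Psi\in K_{b'}$. By (10) and Lemma 5, each $J_cf$ with $f\in K_c$ is a variation at $c$ of a combination of branches of $f_0$. For $c\notin\mathcal Z$ it vanishes, so $K_c$ and $K_{c^*}$ consist of $c$-elementary functions.

By Lemma 8, the variation at $c$ of any branch of $\Psi$ lies in $K_c+(x_c-1)K_{c^*}$. It is therefore $c$-elementary whenever $c\notin\mathcal Z$.

A branch of $\Psi$ has the form $m_1(x)-m_1(x')$, where $x,x'\in\mathcal S$ have the same image and move together. The point $x$ can be brought to any generic position. Fix a generic $x_0\in T$ and a large $R$. By density, some $\gamma\in G$ sends the images of all vertices within distance $R$ of $x_0$ outside $\mathcal Z$. Bring $x$ to $\gamma x_0$ and apply $\gamma^{-1}$. We obtain a pair $(x_0,x'_R)$ with the following property:

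> If a path of length at most $R$ takes $x_0$ to a singular vertex above $c$, the variation of $m_1(x)-m_1(x')$ there is $c$-elementary.

By Lemma 7(1), such a path must take $x'_R$ to a singular vertex too. Apply this to two fixed paths with distinct non-antipodal endpoints $c_1,c_2$. If $x'_R$ lies in the tile $\gamma'T$, then $\gamma'\Pi(w_i)=c_i$ for two vertices $w_1,w_2$ at bounded distance from $T$. This leaves finitely many possibilities for $\gamma'$, hence for $x'_R$.

One pair therefore has the property for every $R$. The property is then preserved by continuation and by $G$, so it holds for the original pair at $v'$. Thus $(x_{b'}-1)\Psi$ is $b'$-elementary. Since $x_{b'}$ has finite order, $\Psi$ is a combination of branches of $(x_{b'}-1)\Psi$ around $b'$. This contradicts Lemma 7(1). ∎

*End of the proof of Proposition 3.* By Lemma 12, choose successively words $U_i$ and points $c_i$ with $N_{c_i}U_if_0\ne0$. We require $c_i\notin\mathcal Z(c)$ for each of the following finitely many points $c$:

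- the point $b$ and the earlier points $c_j$;
- the points appearing in the earlier words $U_j$;
- the points of $\mathcal Z(c_j)\cap\mathcal Z(c_k)$, for $j<k<i$.

We now use these words in reverse order. Set $y_{n+1}=g$. By Lemma 11(2), we can choose $k_i$ such that
$$y_i=U_iA_b^{k_i}y_{i+1}\qquad\text{satisfies}\qquad N_{c_i}y_i\ne0 .$$
By Lemma 11(1), this step does not change the variation at $c_j$ for $j>i$. Hence the germs $f_i=N_{c_i}y_1$, $1\le i\le n$, are all non-zero. They satisfy $A_{c_j}f_i=f_i$ for $j\ne i$.

Each $f_i$ is singular along some geodesic from $z_0$, since otherwise it would vanish by Hartogs' theorem, as in Lemma 7. No three of the sets $\mathcal Z(c_i)$ meet. So this singular point is shared with at most one other $f_j$. Selecting $f_i$, discarding that $f_j$, and repeating, we find at least $n/2$ linearly independent germs. Lemma 9 concludes. ∎

## 5. Finite groups and the spectrum of the triangle

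Assume now that $G$ is finite, so that $\mathcal S$ is compact and $B$ is finite. Proposition 4 follows from the next two statements. The first is proved in Section 5.1 and the second in Sections 5.2–5.4.

**Lemma 13.** *If conclusion (2) of Proposition 2 holds for every side, the visible degrees lie in finitely many classes modulo $\mathbb Z$.*

**Proposition 14.** *For every interior point $a$ of $T$, the visible degrees meet infinitely many classes modulo $\mathbb Z$.*

### 5.1. Proof of Lemma 13

If $p\notin\mathbb Z$ is visible, then $M_p$ is branched at some vertex, since otherwise it would be a spherical harmonic. Fix a side with endpoints $b,c$, and consider the degrees $p$ for which $M_p$ is branched at $b$. Take $s=-p-1$.

Deform the side slightly so that it meets $B$ only at its ends, and work in a thin disc around it. Let $N$ be a common multiple of the orders of $x_b$ and $x_c$. Discarding finitely many classes, we assume $q^N\neq1$.

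Let $V_p$ be the span of the branches of $g_p$ in this disc. Let $\mathcal E_0$ be the space of formal combinations of sheets of $\mathcal S$. We apply $J_b$ and $J_c$ to $\mathcal E_0$ through $M_p$. By Lemma 5, $V_p$ is finite-dimensional, $N_bV_p\subset J_b\mathcal E_0$, and $A_b^N$ acts on $N_bV_p$ as $q^N$. Therefore
$$V_p=\ker N_b\oplus N_bV_p$$
is the eigenspace decomposition of $A_b^N$, with eigenvalues $1$ and $q^N$. The same holds at $c$. Moreover $N_bN_cg_p\ne0$, because no Gamma factor in (8) vanishes when $q^N\neq1$.

*The operators $A_b^N$ and $A_c^N$ do not commute on $V_p$, except for finitely many $q$.* Consider the matrix
$$\begin{pmatrix}qx_b-1&e^{i\pi s}(x_b-1)\\ e^{i\pi s}(x_c-1)&qx_c-1\end{pmatrix}$$
acting on $\mathcal E_0\oplus\mathcal E_0$. Its determinant is a polynomial in $e^{i\pi s}$ with constant term $1$. So it is invertible for all but finitely many $q$.

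By Lemma 5, it maps the kernel of $(f,f')\mapsto J_bf+J_cf'$ into the subspace $\ker J_b\oplus\ker J_c$ of that kernel. When it is invertible, the two spaces coincide, and $N_bV_p\cap N_cV_p=0$. If $A_b^N$ and $A_c^N$ commuted, $(A_b^N-1)N_cg_p$ would lie in this intersection. This would give $N_bN_cg_p=0$, which is false.

We now use basic Picard–Vessiot theory [19], over the field of meromorphic functions on the disc punctured at $b$ and $c$. Each $V_p$ is stable under monodromy, so it is the solution space of a linear differential equation over this field. By hypothesis, the Picard–Vessiot extension generated by finitely many $V_p$ contains all of them. Thus every $V_p$ is an algebraic representation of one linear algebraic group $\mathcal G$, which contains $A_b$ and $A_c$.

The eigenvalues of $A_b^N$ in all such representations lie in the group generated by its eigenvalues in a faithful one. This group is finitely generated, so only finitely many values of $q^N$ are roots of unity.

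If $q^N$ is not a root of unity, the Zariski closure of the powers of $A_c^N$ on $V_p$ is a one-dimensional torus. The projector onto $N_cV_p$ therefore belongs to the image of $\operatorname{Lie}\mathcal G$. Conjugation by $A_b^N$ does not fix this projector. On $\operatorname{End}V_p$ this conjugation is diagonalizable, with eigenvalues among $1,q^N,q^{-N}$. Hence $q^N$ or $q^{-N}$ is an eigenvalue of $\operatorname{Ad}A_b^N$ on $\operatorname{Lie}\mathcal G$. This also leaves finitely many values. ∎

### 5.2. A flat bundle on the sphere

The group $G$ is irreducible, hence of type $A_3$, $B_3$ or $H_3$. A singular angle is $\kappa\pi/n$ with $2\le\kappa<n\le5$.

Map $\mathcal S\times\{\pm1\}$ to the sphere by $\pm\Pi$. Let $H$ be the group generated by $G$, the symmetries of $T$, and the exchange $\iota$ of the two copies. Its image $\overline H$ in $O(3)$ is finite and contains $G$ and $-1$. So $\overline H$ is the full group of the cube or of the icosahedron. In particular, the stabilizer in $\overline H$ of a singular vertex of $T$ is the dihedral group generated by its two sides.

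Extend Dirichlet functions on $T$ by odd reflection and $\iota$-invariance. Call them *symmetric* if they are invariant under the symmetries of $T$, as $m_1$ is. Each element of $H$ multiplies a symmetric function by a sign.

Real functions on the fibers of $\pm\Pi$ form a flat orthogonal bundle over $S^2\setminus B$. Decompose it orthogonally into minimal $H$-stable flat subbundles. The Laplacian respects this decomposition.

Let $w$ be a singular vertex with the largest angle, say $\beta=\kappa\pi/n$. If $\kappa=2$ or the altitude from $w$ is minimal, put $v=w$. Otherwise let $v$ be the other end of a minimal side. Fix a summand $E$ in which the component of $m_1$ has $c_1\neq0$ at $v$.

A section $f$ of $E$ solving (5) has expansions (6) with vector coefficients. Let $f_{b,\alpha}$ be the coefficient of $\omega^\alpha F_\alpha$ at $b$. It belongs to the space $E_{b,\alpha}$ of complex flat sections near $b$ with monodromy $e^{-2\pi i\alpha}$. The spaces $E_{b,\alpha}$ and $E_{b,-\alpha}$ are dual for the bilinear form $(\cdot,\cdot)$ of $E$.

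**Lemma 15.** *Let $f$ be a non-zero real symmetric eigensection of $E$. For all $b\in B$ and $\alpha\notin\mathbb Z$, the vectors $f_{b,\alpha'}$ with $\alpha'\in\alpha+\mathbb Z$ span $E_{b,\alpha}$.*

*Proof.* By minimality of $E$, the map $\epsilon\mapsto(\epsilon,f)$ identifies the local flat sections of $E\otimes\mathbb C$ with the span of the branches of $f$. By the choice of $E$, it follows that
$$\text{in the expansion (7) of }f\text{ at }v,\quad c_k\neq0\ \text{ for some }k\equiv\pm1\pmod{\kappa_v},\tag{11}$$
where $\kappa_v$ is the local degree at $v$.

Let $K_b$ be the space of elements of the image of $x_b-1$ that have no $\omega$-terms. Let $\overline K_b$ be its complex conjugate. We must show that all the $K_b$ vanish. Suppose they do not.

*Step 1: every eigenvalue $\zeta\neq1$ of $x_b$ has an eigenvector in $K_b$ or in $\overline K_b$.*

By Lemma 5 with $s=p$, the family $(K_b)$ satisfies the hypotheses of Lemma 8. It thus generates a flat subbundle $K$. The elements of $H$ preserve or exchange $K$ and $\overline K$, so $K+\overline K=E\otimes\mathbb C$.

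Near $b$, let $K'$ be the sum of the geodesic continuations of the $K_c$ with $c\ne b^*$. Then $(x_b-1)K'\subset K_b$. The quotient $K/K'$ is generated by $K_{b^*}$. When $z$ turns around $b$, the geodesic from $b^*$ to $z$ turns around $b^*$ in the opposite sense. All the corrections in the proof of Lemma 8 lie in $K'$. So $x_b$ acts on $K/K'$ as $x_{b^*}^{-1}$ does.

The antipodal map identifies the action of $x_{b^*}^{-1}$ on $K_{b^*}$ with that of $x_b$ on $\overline K_b$. This proves the claim for the eigenvalues on $K$. The case of $\overline K$ follows by conjugation.

*Step 2: for $k_0=1$ or $k_0=-1$, all coefficients $c_k$ of $f$ at $w$ with $k\equiv k_0\pmod\kappa$ vanish.*

Let $b=\Pi(w)$. For $k_0=\pm1$ define, near $w$,
$$f^{(k_0)}(\vartheta)=\frac1\kappa\sum_{j=0}^{\kappa-1}e^{-2\pi ijk_0/\kappa}f(\vartheta+2j\beta/\kappa).$$
This is a combination of branches of $f$. It consists of the $\omega$-terms with $k\equiv k_0$ and the $\bar\omega$-terms with $k\equiv-k_0$.

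Vertices of $T$ with equal angles are exchanged by a symmetry. By the description of stabilizers, all vertices of angle $\beta$ above $b$ therefore carry the same branches of $f$, up to sign. Any other singular vertex above $b$ has the same denominator $n$ and a smaller local degree. It contributes no primitive $\kappa$-th root of unity to the spectrum of $x_b$.

So the eigenspace of $x_b$ for $e^{2\pi in/\kappa}$ is spanned by $f^{(1)}$. Either $f^{(1)}=0$, or it belongs to $K_b$ or $\overline K_b$ by Step 1. This proves Step 2.

*Step 3: contradiction with (11).*

If $\kappa=2$, Step 2 already contradicts (11). Otherwise, we use that $f^{(k_0)}\in K_b$. Its variation at the end of a minimal geodesic has no $\omega$-terms.

Suppose the altitude is not minimal, and follow the minimal side to $v$. Besides $j=0$, only $j=\kappa/2$ can contribute. In that case $T$ is isosceles and $f(\vartheta+\beta)=-f(\vartheta)$, so the two contributions are equal. Hence $f$ has no non-integer exponents at $v$, contradicting (11).

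Suppose the altitude is minimal, and follow the direction $\vartheta_0$. Consider the $\omega$-terms of exponent $k\pi/\beta$ with $k\equiv-k_0$. Minimal sides end at vertices of smaller angle by Lemma 6(2), so they do not contribute to these terms, as in Step 2. Besides $j=0$, there is at most one more contribution, from the direction $-\vartheta_0$. It requires $\vartheta_0\in(\beta/\kappa)\mathbb Z$. By (9), its ratio to the first is
$$e^{2\pi i(k+k_0)\vartheta_0/\beta}=1 .$$
Thus $c_k=0$ for all $k\equiv-k_0$. Together with Step 2, this contradicts (11). ∎

### 5.3. Bounded multiplicities

The use of rotation fields in Green's formula is due to Taubes and Wu [20]. Chen and He [7] used it to bound vanishing orders and multiplicities of two-valued eigenfunctions on the sphere. We adapt this idea to $E$.

For $p\in\mathbb C$, let $\mathcal M(p)$ be the space of $\iota$-invariant sections of $E\otimes\mathbb C$ solving (5) off $B$, with the following behavior at each $b\in B$. The monodromy-invariant part is smooth. The other parts have expansions (6) in which finitely many negative exponents are allowed.

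By $\iota$-invariance, the $\bar\omega$-terms at $b$ are determined by the $\omega$-terms at $b^*$. Green's formula outside small discs gives
$$\sum_{b\in B}\ \sum_{\alpha\notin\mathbb Z}\alpha\,(f_{b,-\alpha},f'_{b,\alpha})=0,\qquad f,f'\in\mathcal M(p).\tag{12}$$

The algebra $\mathcal U$ generated by the complexified rotation fields acts on $\mathcal M(p)$. In a coordinate centered at $b$, a basis of these fields is
$$X_b^-=\partial_\omega+\bar\omega^2\partial_{\bar\omega},\qquad X_b^0=\omega\partial_\omega-\bar\omega\partial_{\bar\omega},\qquad X_b^+=\omega^2\partial_\omega+\partial_{\bar\omega}.$$
With $e_\alpha=\omega^\alpha F_\alpha$, we have
$$X_b^-e_\alpha=\alpha e_{\alpha-1},\qquad X_b^0e_\alpha=\alpha e_\alpha,\qquad X_b^+e_\alpha\in\mathbb C[p]\,e_{\alpha+1}.$$
The field $X_c^+$ has a non-zero component along $X_b^-$ when $c\ne b$. The same is true of $X_c^0$ when $c\ne b,b^*$.

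For a polynomial $P$ and integers $t>\deg P$ and $j\geq(|B|-1)t$, put
$$D=(X_b^-)^{j-(|B|-1)t}\prod_{c\in B\setminus\{b\}}(X_c^+)^t\;P(X_b^0).\tag{13}$$
At $b$, for a constant $C\neq0$,
$$De_\alpha=C\,P(\alpha)\,\alpha(\alpha-1)\cdots(\alpha-j+1)\,e_{\alpha-j}+\text{terms of larger exponent}.$$
At every other point of $B$, the operator $D$ lowers the exponents of $\omega$-terms by less than $j-t$.

**Lemma 16.** *Let $j_0=|B|\operatorname{rank}E$. Every non-zero real symmetric eigensection $f$ of $E$ has a coefficient $f_{b,\alpha}\neq0$ with $\alpha\notin\mathbb Z$ and $\alpha<j_0$.*

*Proof.* By Lemma 15, there are $b$ and non-integers $\alpha,\alpha'$ with $\alpha+\alpha'\in\mathbb Z$ and $(f_{b,\alpha},f_{b,\alpha'})\ne0$. Choose them with $j=\alpha+\alpha'$ minimal.

At this point $b$, list the non-integers $\alpha_1<\dots<\alpha_r$ for which $(f_{b,\alpha_i},f_{b,j-\alpha_i})\neq0$. By minimality, the matrix with entries $(f_{b,\alpha_i},f_{b,j-\alpha_l})$ is triangular and invertible. So $r\le\operatorname{rank}E$.

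Suppose $j\geq j_0$. In (13), take $t=\operatorname{rank}E$ and $P(x)=\prod_{i\geq2}(x-\alpha_i)$. Apply (12) to $Df$ and $f$. Exactly one non-zero term remains, which is impossible. Hence $j<j_0$. ∎

The symmetric eigenvalues of $E$ therefore have bounded multiplicity. On the other hand, at least $cR^2$ of them have degree at most $R$, for some $c>0$ and all large $R$. This follows from the min–max principle, applied to the component of $m_1$ multiplied by $\overline H$-invariant test functions supported near a generic orbit. Consequently, for some $c'>0$ and all large $R$,
$$E\text{ has at least }c'R^2\text{ distinct symmetric degrees in }[0,R].\tag{14}$$

### 5.4. Proof of Proposition 14

Suppose that the visible degrees lie in finitely many classes $r_i+\mathbb Z$. We shall show that the number of degrees counted in (14) is $O(R)$.

Consider the Green function of $T$ with pole at $a$,
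$$\sum_{p'}\frac{M_{p'}}{p'(p'+1)-p(p+1)} .$$
Let $\mathcal R(p)$ be its projection onto the symmetric sections of $E$. It is an $L^2$-valued meromorphic function with simple poles. It is polynomially bounded at a fixed distance from the sets $\pm r_i+\mathbb Z$. By the maximum principle,
$$u(p)=\mathcal R(p)\prod_i\sin\pi(p-r_i)\,\sin\pi(p+r_i)$$
is entire of exponential type. So is each coefficient $u(p)_{b,\alpha}$ with $\alpha\notin\mathbb Z$. Indeed, it can be read off on an annulus whose radius is a small multiple of $1/(1+|p|)$, where $F_\alpha$ is close to $1$.

The residue of $\mathcal R$ at $p_1$ is a non-zero symmetric eigensection. Hence $u(p)$ has the spanning property of Lemma 15 for all $p$ outside a countable set.

*Removing the sources.* The section $u(p)$ solves (5) up to Dirac sources on the finite set $\overline Ha$. A distribution supported at a point $a'$ is annihilated by a product of factors $X_{a'}^0-k$ with $k\in\mathbb Z$. Treating the points one after the other, we find a product $D_0$ of such factors, independent of $p$, for which
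$$\widetilde u(p)=D_0u(p)\in\mathcal M(p).$$
If $a'\in B$, the source lies in the monodromy-invariant part and is removed in the same way.

Each factor acts injectively on scalar series $\sum c_\alpha e_\alpha$ with non-integer exponents bounded below, as one sees on the lowest term. So $\widetilde u(p)$ still has the spanning property. Its coefficients are entire of exponential type.

*Generating all polar parts.* The *polar part* of a section consists of its $\omega$-terms of negative exponent at all points of $B$. Take $p$ such that the spanning property holds, $2p\notin\mathbb Z$, and $p(p+1)$ is not an eigenvalue on $E$. Only countably many $p$ are excluded. By the Fredholm alternative, each polar part belongs to exactly one element of $\mathcal M(p)$.

Fix a coefficient $\widetilde u(p)_{b,\alpha}\neq0$. In (13), let $P$ vanish at the smaller exponents present at $b$ but not at $\alpha$, and take $t$ large. For every large $j$, the unique most singular $\omega$-term of $D\widetilde u(p)$, over all points of $B$, is a non-zero multiple of $\widetilde u(p)_{b,\alpha}\,e_{\alpha-j}$.

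Finitely many of these coefficients span all the spaces $E_{b,\alpha}$ with $\alpha\notin\mathbb Z$. So every polar part can be reduced to one of bounded order modulo $\mathcal U\widetilde u(p)$. The quotient $\mathcal M(p)/\mathcal U\widetilde u(p)$ is thus a finite-dimensional $\mathfrak{sl}_2$-module with Casimir eigenvalue $p(p+1)$. It is zero because $2p\notin\mathbb Z$. Every polar part is therefore attained in $\mathcal U\widetilde u(p)$.

*Counting eigenvalues.* The algebra $\mathcal U$ has countable dimension. So there are fixed $D_1,\dots,D_r\in\mathcal U$ with the following property for uncountably many $p$: the polar parts of the $D_i\widetilde u(p)$ span a space containing all polar parts with exponents greater than $-j_0$.

This is a rank condition on a finite matrix whose entries are entire of exponential type. By Cramer's rule, it holds for every $p$ outside the zeros of one non-zero minor.

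At such a $p$, identity (12) forces every eigensection of degree $p$ to satisfy $f_{b,\alpha}=0$ for all non-integer $\alpha<j_0$. By Lemma 16, there is no symmetric eigensection of that degree. All symmetric degrees of $E$ are therefore zeros of a non-zero entire function of exponential type. By Jensen's formula, there are $O(R)$ of them in $[0,R]$, contradicting (14). ∎

This proves Proposition 4, and completes the proof of Theorem 1.
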